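# Loop models on random maps with bending energy: phase diagram of the fully-packed twofold model and spontaneous domain symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the fully-packed twofold loop model on random planar triangulations, for every loop weight $n=2\cos\pi b\in(0,2)$, every curvature weight $a>0$ and arbitrary vertex weights. A red and a green phase are separated by a single curve. Along it, the transition is continuous and dense for $a<a_c$, continuous and dilute at a threshold $a_c\in(1,\infty)$, and of first order for $a>a_c$. Beyond the threshold, the magnetization of a large map concentrates on two values, whose difference vanishes like $(a-a_c)^{(1-2b)/(2b)}$. In particular, the domain-symmetric model breaks its symmetry spontaneously if and only if $a>a_c$. This proves the picture predicted by Borot, Bouttier and Guitter.

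## 1. Introduction

Loop models are a standard way of driving random planar maps out of the universality class of pure gravity. With a weight $n\in(0,2)$ per loop, they have dense and dilute critical points, first found with matrix integrals [4,5]. The nested loop approach [2,3] obtains the corresponding functional equations by cutting a map along its outermost loops.

In [1], Borot, Bouttier and Guitter applied this approach to *twofold* models, whose domains are alternately red and green and carry color-dependent weights. Fully-packed twofold loops describe the Potts model on general maps, and a curvature weight $a$ adds a corner interaction. They wrote equations for the non-generic critical points, solved them for $a=1$ and for symmetric weights, and studied them graphically in general. This led them to expect, for each ratio of the vertex weights, a threshold larger than $1$, with a dense critical point below it, a dilute point at it, and two coexisting phases above it. For symmetric weights, coexistence means spontaneous symmetry breaking. They could confirm this only at $n=1$, where the model is an Ising model on tetravalent maps.

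The magnetization of that Ising model was computed by Boulatov and Kazakov [9], and rigorously by Tokka [10]. For general $n$ and symmetric weights, the disappearance of non-generic critical points beyond a threshold is stated in [6, Theorem 6.2]. A recurring difficulty is to identify solutions of the functional equations with the true generating functions. This was done by Budd and Chen [7] for rigid loops on quadrangulations, and by Berestycki and Da Silva [8] for the present model at its self-dual point with $a=1$. To our knowledge, neither the symmetry breaking for $n\neq1$ nor the phase diagram with bending energy and non-symmetric weights had been established.

Our aim is to prove the whole picture, for all $n\in(0,2)$ and all vertex weights, and to find the magnetization exponent. We take from [1] the functional equations, the elliptic and trigonometric parametrizations, and the five conditions satisfied at a non-generic point. The new ingredients are a formula for the magnetization of each phase and a monotonicity property of these five conditions. The positivity conjecture of [1, Section 4.6] is not used.

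Section 2 defines the model and states the theorem. Section 3 proves uniqueness and continuity for the fixed-point equations. Sections 4 and 5 treat generic and non-generic critical points. Section 6 assembles the phase diagram, and Section 7 gathers final remarks.

## 2. The fully-packed twofold loop model

### 2.1. Weights and free energy

A configuration of size $N$ is a planar triangulation with $2N$ triangles, all visited by disjoint loops, whose domains are alternately red (color 1) and green (color 2). Each triangle has one side not crossed by a loop. One uncrossed edge is oriented and serves as the root. By [1, Section 2.1], these configurations are in bijection with rooted planar maps with $N$ edges and a distinguished subset of edges. The weights are:

- $n=2\cos\pi b$ per loop, with $0<b<1/2$;
- $u_i$ per vertex of color $i$;
- $h_i$ per triangle whose uncrossed side has color $i$;
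- $a$ per pair of consecutive triangles of a loop whose uncrossed sides have the same color.

All weights are positive, and $n,u_1,u_2$ are fixed throughout. Let $N_i$ be the number of uncrossed edges of color $i$. We call $M_N=(N_1-N_2)/N$ the *magnetization* and $H=\log(h_1/h_2)$ the *field*. Write the total weight in size $N$ as $(h_1h_2)^NZ_N(a,H)$. Joining two maps by a bridge gives $Z_{N+N'+1}\ge CZ_NZ_{N'}$, so the limit
$$f(a,H)=\lim_{N\to\infty}\frac1N\log Z_N(a,H)$$
exists. It is finite and convex in $(\log a,H)$, hence continuous.

### 2.2. Maps with a boundary

Let $F^{(i)}_\ell$ count configurations with an unvisited root face of degree $\ell$ and color $i$, with $F_0^{(i)}=u_i$. We give the root face the weight $h_i^\ell$. Each uncrossed edge of color $i$ then has weight $1/g_i$, where $g_i=h_i^{-2}$, and
$$\mathcal Z:=\sum_{N\ge1}(h_1h_2)^NZ_N=g_1F_2^{(1)}+g_2F_2^{(2)}-u_1^2-u_2^2 .$$
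Filling the root face with a wheel of $\ell$ triangles gives $nu_{3-i}a^\ell F^{(i)}_\ell\le\mathcal Z$. Hence all $F_\ell^{(i)}$ are finite exactly when $\mathcal Z$ is. Let $\Omega$ be the set of $(a,h_1,h_2)$ where this holds. We show in Section 3.3 that it is closed, so that
$$\Omega=\{\log(h_1h_2)+f(a,H)\le0\}.\tag{2.1}$$
We identify $(a,H)$ with the corresponding point of $\partial\Omega$. The *boundary exponents* at this point are defined by $F^{(i)}_\ell\sim C\gamma^\ell\ell^{-\nu_i-1}$, for some $C,\gamma>0$ depending on $i$.

### 2.3. The phase diagram

**Theorem.** *Let $0<n<2$ and $u_1,u_2>0$. There are $a_c\in(1,\infty)$ and a continuous function $H_c:(0,\infty)\to\mathbb R$ with the following properties.*

1. *Off the curve $H=H_c(a)$, $f$ is analytic in $H$. We have $(\nu_1,\nu_2)=(\frac32,\frac12)$ for $H>H_c(a)$ and $(\nu_1,\nu_2)=(\frac12,\frac32)$ for $H<H_c(a)$.*
2. *For $a\le a_c$, $f$ is continuously differentiable in $H$. At $H_c(a)$ we have $\nu_1=\nu_2=1-b$ if $a<a_c$, and $\nu_1=\nu_2=1+b$ if $a=a_c$.*
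3. *For $a>a_c$, the one-sided derivatives $m_\pm=\partial_Hf(a,H_c(a)\pm0)$ satisfy $m_+>m_-$. At $H_c(a)$ we have $\nu_1=\nu_2=\frac32$, and the law of $M_N$ converges to a law with support exactly $\{m_-,m_+\}$.*
4. *As $a\downarrow a_c$, we have $m_+-m_-\sim C\,(a-a_c)^{\frac{1-2b}{2b}}$ with $C>0$.*

*If $u_1=u_2$, then $H_c\equiv0$. At $H=0$, the law of $M_N$ then tends to $\delta_0$ for $a\le a_c$, and to $\frac12(\delta_{m_+}+\delta_{-m_+})$ with $m_+>0$ for $a>a_c$.*

The values $m_\pm$ are given by (4.9) below.

## 3. The nested loop approach

### 3.1. Maps without loops

Consider maps with weight $u$ per vertex, $1/g$ per edge and $[x^{k-1}]\varphi'(x)>0$ per inner face of degree $k\geq 1$. Let $\mathcal F_\ell$ count those with boundary length $\ell$, and set $V=gx^2/2-\varphi$. For $S,\varrho>0$, write
$$x=S+\varrho(\zeta+\zeta^{-1}),\qquad\gamma^\pm=S\pm2\varrho,\qquad\hat p(j)=\langle p\cos j\vartheta\rangle,$$
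where $\langle\cdot\rangle$ is the average over $\zeta=e^{i\vartheta}$. We use the following known facts.

- All $\mathcal F_\ell$ are finite if and only if there are $S,\varrho>0$ with $\varphi'(\gamma^+)<\infty$ and
$$\widehat{V'}(0)=0,\qquad\varrho\,\widehat{V'}(1)=u,\qquad\kappa^+\ge0,\tag{3.1}$$
where $\kappa^\pm=\langle V''(1\pm\cos\vartheta)\rangle=\varrho^{-1}\sum_{j\ge1}(\pm1)^{j-1}j\,\widehat{V'}(j)$. The solution is then unique, and $S,\varrho^2$ are power series in the weights with nonnegative coefficients. This is Miermont's criterion [11, Proposition 1]; see also [12, Appendix] and [13, Proposition 4.1].
- In that case, the one-cut formula [3, Section 6], [12, Section 3.1] holds for $|\zeta|\ge1$:
$$W(x):=\sum_{\ell\ge0}\mathcal F_\ell\,x^{-\ell-1}=\sum_{j\ge1}\widehat{V'}(j)\,\zeta^{-j}.\tag{3.2}$$
- The derivative of $\mathcal F_\ell$ in a direction $\delta\varphi$ is $\sum_{j\geq1} j\,\widehat{x^\ell}(j)\,\widehat{\delta\varphi}(j)$. This is the cylinder formula [14, Chapter 3], an identity between series with nonnegative coefficients.

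Since $\widehat{V'}(j)<0$ for $j\ge2$, we have $\kappa^->0$, and the spectral density $\frac1\pi\sum_j\widehat{V'}(j)\sin j\vartheta$ is positive on $(\gamma^-,\gamma^+)$. We also have $g\varrho^2\ge u$ and $V'(\gamma^+)=2W(\gamma^+)\ge0$. If $\varphi$ is analytic at $\gamma^+$, the density vanishes there with exponent $\frac12$ when $\kappa^+>0$, and $\frac32$ when $\kappa^+=0$.

### 3.2. The fixed-point equations and the ring operator

Set $P(x,y)=(1-ax)(1-ay)-xy$. The series $-\log P=\sum A_{kl}x^ky^l$ has nonnegative coefficients. By the gasket decomposition [1, Section 3],
$$F^{(i)}_\ell=\mathcal F_\ell(u_i,g_i,\varphi_i),\qquad\varphi_i(x)=n\sum_{k\ge1,\,l\ge0}A_{kl}\,x^kF_l^{(3-i)}.\tag{3.3}$$
Consider any finite nonnegative solution of (3.3). We attach an index $i$ to the objects of Section 3.1, use the variable $y$ for color 2, and call $\mu_i$ the spectral measures. Since $\varphi_i'(\gamma_i^+)<\infty$ and $(F_l^{(i)})^{1/l}\to\gamma_i^+$, we have
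$$a\gamma_i^+<1,\qquad P(\gamma_1^+,\gamma_2^+)\ge0.\tag{3.4}$$
Up to an additive constant, $\varphi_1(x)=-n\int\log P(x,y)\,d\mu_2(y)$, and symmetrically.

The curve $P=0$ is a Riemann sphere on which $x$ and $y$ are both projective coordinates. The supports of $\mu_1,\mu_2$ define two real arcs $\mathcal C_1,\mathcal C_2$ on it. Since $|\gamma_i^-|<\gamma_i^+$, these cuts are disjoint when $P(\gamma_1^+,\gamma_2^+)>0$. Otherwise they *touch*, at their ends $\gamma_i^+$ only.

Let $\Pi_{jk}\ge0$ be the double Fourier coefficients of $-\log P$ on the product of the two cuts. On pairs of sequences $\psi=(\psi_1(j),\psi_2(j))_{j\ge1}$, with the scalar product $(\psi,\psi')=\sum_{i,j}j\psi_i(j)\psi'_i(j)$, define the symmetric operator
$$(K\psi)_1(j)=\sum_k\Pi_{jk}\,k\,\psi_2(k),\qquad(K\psi)_2(k)=\sum_j\Pi_{jk}\,j\,\psi_1(j).$$
We claim that
$$\|K\|\le1/2.\tag{3.5}$$

By monotone convergence we may assume the cuts disjoint. For a real finitely supported $\psi_2$, put $p=\sum_k\psi_2(k)\zeta_2^{-k}$. Expanding the logarithm shows that $(K\psi)_1$ is the sequence of Fourier coefficients of $p$ on $\mathcal C_1$. The function $\operatorname{Re}p$ is continuous on the sphere and has Dirichlet energy $\pi\sum k\psi_2(k)^2$. The harmonic extension of its restriction to $\mathcal C_1$ has energy $4\pi\sum j(K\psi)_1(j)^2$. Dirichlet's principle gives (3.5).

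### 3.3. Uniqueness and continuity

The first assertion below has an analogue for rigid loops in [7].

**Lemma 1.** *A finite nonnegative solution of (3.3) is the family of true generating functions. The set $\Omega$ is closed in $(0,\infty)^3$, and $F^{(i)}_\ell,\gamma_i^\pm$ are continuous on it.*

*Proof.* Let $\tilde F$ be such a solution. Induction on the nesting depth gives $F\le\tilde F$. Let $\psi\ge0$ collect the Fourier coefficients of $\tilde\varphi_i-\varphi_i$ on the cuts of $\tilde F$. It has finite norm because $\tilde\varphi_i'(\tilde\gamma_i^+)<\infty$. A series with nonnegative coefficients is convex along nonnegative directions, so $\tilde F-F$ is at most the derivative of $\mathcal F$ at $\tilde\varphi$ in the direction $\tilde\varphi-\varphi$. The cylinder formula turns this into $\psi\le nK\psi$. Since $n<2$, (3.5) gives $\psi=0$.

Now take a convergent sequence in $\Omega$. By (3.4), $F^{(i)}_\ell\le u_ia^{-\ell}$, so we may assume that all $F^{(i)}_\ell,S_i,\varrho_i$ converge. Both $\varrho_i$ and $1-a\gamma_i^+\ge\gamma_1^+\gamma_2^+$ stay bounded below. Hence the second equation of (3.3) passes to the limit.

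The numbers $\widehat{x^k}(j)/(\gamma^+)^k$, $j\in\mathbb Z$, form the law of a centered $k$-step walk whose steps lie in $\{0,\pm1\}$ and have variance bounded below. Thus $\widehat{x^k}(j)\le Ck^{-1/2}\sum_{m\geq1} m\,\widehat{x^k}(m)$. As $\sum_mm\,\widehat{\varphi'}(m)\le g\varrho$, the series defining each $\widehat{\varphi'}(j)$ converges uniformly along our sequence. So (3.1) and (3.2) pass to the limit, the inequality by Fatou's lemma. The limit solves (3.3), and the first assertion identifies it. ∎

By monotonicity in the weights, in the interior of $\Omega$ the cuts are disjoint and $\kappa_i^+>0$.

### 3.4. A common coordinate and a residue formula

Choose the real projective coordinate $c$ on $\{P=0\}$ for which
$$\mathcal C_1=[-L,-1],\qquad\mathcal C_2=[1,L],\qquad1<L\le\infty,$$
with $c=\mp1$ at the ends $\gamma^-_1,\gamma_2^-$. The cuts touch when $L=\infty$. On the closed gap $|c|\ge L$, both $x$ and $y$ lie in $(0,1/a)$. Hence
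$$x=\lambda_1\Big(k_1+\frac1{c-c_1}\Big),\qquad y=\lambda_2\Big(k_2+\frac1{-c-c_2}\Big),$$
with $\lambda_i,k_i>0$ and $-1<c_i<L$. Put
$$\sigma=c_1+c_2,\qquad a_i=1-\sigma k_i,\qquad k_0=k_1+k_2-\sigma k_1k_2,\qquad G_i=g_i\lambda_i^2.$$
Eliminating $c$ and comparing with $P$ gives
$$a\lambda_i=a_{3-i}/k_0,\qquad a^2=a_1a_2=1-\sigma k_0.\tag{3.6}$$
Since $k_2/k_0=1-a\lambda_1k_1>0$, the numbers $k_0,a_1,a_2$ are positive, and $\sigma$ has the sign of $1-a$. The *data* $\mathsf p=(c_i,k_i,G_i)_{i=1,2}\in\mathbb R^6$ are continuous on $\Omega$ and determine $(a,h_1,h_2)$.

Let $\mathcal W_i$ be the Stieltjes transform of $\mu_i$ in the coordinate $c$, and $v_i=2u_i-nu_{3-i}$. Factorizing $x-x'$ and $P(x,y')$ as functions of $c$ gives
$$Y_1:=(V_1'-2W_1)\,dx=d\mathcal V_1+(n\mathcal W_2-2\mathcal W_1)\,dc,\qquad\mathcal V_1=\tfrac12g_1x^2+v_1\log(c-c_1).\tag{3.7}$$
The same holds for $Y_2$, with $\mathcal V_2=\frac12g_2y^2+v_2\log(c+c_2)$. Across $\mathcal C_1$, $Y_1$ changes sign and $Y_2+\frac n2Y_1$ has no jump. At an end of $\mathcal C_1$ not shared with $\mathcal C_2$, $Y_1/dc$ is a square root times an analytic function whose value there is a nonzero multiple of $\kappa_1^\pm$. The symmetric statements hold on $\mathcal C_2$.

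A *test pair* $\mathbf f=(f_1,f_2)$ consists of functions holomorphic off $[-L,-1]$, with at most power singularities at the ends and at infinity, such that
$$f_i(c+i0)+f_i(c-i0)=nf_{3-i}(-c)\qquad\text{on }(-L,-1).$$
Test pairs are stable under $c\,\mathbf f:=(cf_1,-cf_2)$ and $\partial\mathbf f:=(f_1',-f_2')$. The differential
$$Q_{\mathbf f}=f_1(c)Y_1+f_2(-c)Y_2=\big(f_1(c)-\tfrac n2f_2(-c)\big)Y_1+f_2(-c)\big(Y_2+\tfrac n2Y_1\big)\tag{3.8}$$
has no jump on either cut, so it is rational. Its finite poles have two sources. The first term on the right of (3.8) may have poles at the ends of $\mathcal C_1$, and likewise for $\mathcal C_2$. The poles of $d\mathcal V_1$ and $d\mathcal V_2$ contribute the total residue
$$\mathcal D[\mathbf f]=\sum_{i=1,2}\Big(v_if_i-G_i\big(k_if_i'+\tfrac12f_i''\big)\Big)(c_i).\tag{3.9}$$

## 4. Generic critical points

In Sections 4.1 to 4.3 the cuts are disjoint.

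### 4.1. Moving the ends of the cuts

As is customary for matrix models, we treat $\gamma^\pm$ as free variables. For an analytic $V$, the signed measure $\big(u-\sum_jj\hat V(j)\cos j\vartheta\big)d\vartheta/\pi$ on $[0,\pi]$ has Stieltjes transform
$$W(x)=\frac1{\sqrt{D(x)}}\Big(u+\oint\frac{V'(s)\sqrt{D(s)}}{x-s}\,\frac{ds}{4\pi i}\Big),\qquad D(x)=(x-\gamma^+)(x-\gamma^-).$$
The two equations in (3.1) express the vanishing of
$$\Lambda^\pm=u-\sum_j(\pm1)^jj\hat V(j)=u\mp\varrho\,\langle V'(1\pm\cos\vartheta)\rangle,$$
and $W$ is then (3.2). At fixed $V$, differentiation gives $\partial W/\partial\gamma^\pm=\Lambda^\pm/\big(2(x-\gamma^\pm)\sqrt D\big)$. Together with an integration by parts, this shows that where $\Lambda^+=\Lambda^-=0$,
$$\frac{\partial W}{\partial\gamma^\pm}=0,\qquad\frac{\partial\Lambda^\pm}{\partial\gamma^\pm}=\mp\varrho\kappa^\pm,\qquad\frac{\partial\Lambda^\pm}{\partial\gamma^\mp}=0.\tag{4.1}$$

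We couple two such measures by $\varphi_i=-n\int\log P\,d\mu_{3-i}$. For $\psi_i=-\hat V_i$ this reads
$$(1-nK)\psi=n(u_2\Pi_{\cdot0},u_1\Pi_{0\cdot})-g_1\chi_1-g_2\chi_2,\tag{4.2}$$
where $\chi_i$ is $(S_i\varrho_i,\varrho_i^2/2,0,\dots)$ in color $i$ and zero in the other color. The $\Pi_{jk}$ decay exponentially and are power series in $S_i,\varrho_i$ with nonnegative coefficients. By (3.5), equation (4.2) therefore defines $\varphi_i,\Lambda_i^\pm,\kappa_i^\pm$ as analytic functions of $\gamma=(\gamma_i^\pm)$, $g_1,g_2$ and $a$.

Where the four $\Lambda_i^\pm$ vanish, (4.1) shows that $\partial_\gamma\varphi$ solves the homogeneous version of (4.2), so it is zero. Thus first derivatives in $\gamma$ may be computed at fixed potentials. With $\nabla_j=-g_j\partial/\partial g_j$, we also have at fixed $\gamma$
$$X_{ij}:=\nabla_j\Lambda_i^+=g_j\big(\mathbf 1_i,(1-nK)^{-1}\chi_j\big)>0,\tag{4.3}$$
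where $\mathbf 1_i$ is the constant sequence $1$ in color $i$. Hence, in the interior of $\Omega$,
$$\nabla_j\gamma_i^+=\frac{X_{ij}}{\varrho_i\kappa_i^+},\qquad\nabla_j(\kappa_i^+)^2=-B_iX_{ij}+O(\kappa_i^+),\qquad B_i=\frac{\langle\varphi_i'''(1+\cos\vartheta)^2\rangle}{\varrho_i}>0.\tag{4.4}$$
This has three consequences.

- At a point of $\partial\Omega$ with disjoint cuts, $\kappa_1^+\kappa_2^+=0$. Otherwise the implicit function theorem and Lemma 1 would continue $\mathcal Z$ analytically through this point, contradicting Pringsheim's theorem. So the $(a,H)$ half-plane is partitioned into the closed set $\mathcal N$ where the cuts touch, and three sets with disjoint cuts:
$$\mathcal R:\ \kappa_1^+=0<\kappa_2^+,\qquad\mathcal G:\ \kappa_2^+=0<\kappa_1^+,\qquad\mathcal B:\ \kappa_1^+=\kappa_2^+=0.$$
The sets $\mathcal R$ and $\mathcal G$ are open.
- On $\mathcal R$, the five equations $\Lambda_i^\pm=\kappa_1^+=0$ in the unknowns $\gamma$ and $h_1h_2$ have a triangular, invertible Jacobian. So $f$ is analytic on $\mathcal R$, and likewise on $\mathcal G$.
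- Suppose $\kappa_i^+=0$. At fixed $a$, the set $\Omega$ is convex in $(\log h_1,\log h_2)$, and $(\kappa_i^+)^2\ge0$ on it. By (4.4), $X_i=(X_{i1},X_{i2})$ is an outer normal. By (2.1), this means that
$$m_i:=\frac{X_{i1}-X_{i2}}{X_{i1}+X_{i2}}\ \text{ is a subgradient of }f(a,\cdot)\text{ wherever }\kappa_i^+=0.\tag{4.5}$$

### 4.2. Elliptic parametrization

Let $\theta(c)$ be the multiple of $\int_c^1\big((1-s^2)(1-s^2/L^2)\big)^{-1/2}ds$ with $\theta(-1)=\pi$. It maps the upper half-plane onto a rectangle $0<\operatorname{Re}\theta<\pi$, $-T<\operatorname{Im}\theta<0$. Put $q=e^{-T}$. For $\beta\in\{b,1-b\}$, define
$$\Phi_\beta(c)=\sinh(\beta T)\sum_{\nu\in\beta+2\mathbb Z}\frac{\cos\nu\theta}{\sinh\nu T},\qquad\delta=\frac{\sinh bT}{\sinh(1-b)T}.\tag{4.6}$$
The series $\sum_\nu e^{i\nu\theta}/\sinh\nu T$ is a pseudo-periodic function of the kind used in [1,5]. On both lines $\theta=s\pm iT$, it continues to
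$$\frac{2e^{i\beta s}}{1-e^{2is}}+\sum_\nu\frac{e^{i\nu s-|\nu|T}}{\sinh\nu T}.$$
So $\Phi_\beta$ is even, meromorphic and $2iT$-periodic in $\theta$. Its poles are simple and lie at $\pi k+iT$, with residues $-\sinh(\beta T)\sin(\pi\beta k)$.

As a function of $c$, $\Phi_\beta$ is therefore holomorphic on the sphere minus $\mathcal C_1$. It is bounded except for an inverse square root at $-L$, where $\Phi_b$ and $\delta\Phi_{1-b}$ have the same divergent part. On $\mathcal C_1$, where $\theta=\pi-it$, we read from (4.6) that
$$\Phi_\beta(c+i0)+\Phi_\beta(c-i0)=2\cos(\pi\beta)\,\Phi_\beta(-c),\tag{4.7}$$
and that
$$\operatorname{Im}\Phi_\beta(c+i0)=\sinh(\beta T)\sin(\pi\beta)\sum_\nu\frac{\sinh\nu t}{\sinh\nu T}>0.$$
By Cauchy's formula, $\Phi_\beta'>0$ on $\mathbb R\setminus\mathcal C_1$. By (4.7), $\mathbf\Phi_b=(\Phi_b,\Phi_b)$ and $\mathbf\Phi_{1-b}=(\Phi_{1-b},-\Phi_{1-b})$ are test pairs.

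On $\mathcal B$, the $Y_i$ vanish to order $3/2$ at $\gamma_i^+$. For $j\le2$, the differential $Q_{c^j\partial\mathbf\Phi_\beta}$ then has no pole at the ends of the cuts or at infinity. Hence
$$\mathcal D[c^j\partial\mathbf\Phi_\beta]=0\quad\text{on }\mathcal B,\qquad j=0,1,2.\tag{4.8}$$
When $\sigma=0$, we have $\mathcal D[(c-c_1)^2\partial\mathbf\Phi_{1-b}]=-\sum_iG_i\Phi_{1-b}'(c_i)\ne0$. So **$\mathcal B$ does not meet the line $a=1$.**

### 4.3. The magnetization of the two phases

Up to constants, expand $\Phi_\beta(c)=\sum_{j\ge1}\Phi_1^\beta(j)\zeta_1^{-j}$ and $\Phi_\beta(-c)=\sum_{j\ge1}\Phi^\beta_2(j)\zeta_2^{-j}$. The only singularity in $|\zeta_i|\ge1$ is a pole $C_i^\beta/(\zeta_i-1)$, with $C_i^b=\delta C_i^{1-b}>0$. In Fourier coefficients, (4.7) reads
$$\Phi_i^\beta(j)=C_i^\beta+2\cos(\pi\beta)\,(K\Phi^\beta)_i(j).$$
It follows that $1-nK$ maps $(\Phi_1^b+\delta\Phi_1^{1-b},\ \Phi_2^b-\delta\Phi_2^{1-b})$ to $2C_1^b\mathbf 1_1$. Set
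$$E_i^\beta=g_i(\Phi^\beta,\chi_i)=G_i\big(k_i\Phi_\beta'+\tfrac12\Phi_\beta''\big)(c_i).$$
Both expressions equal $g_i$ times the coefficient of $x^{-2}$ (or $y^{-2}$) at infinity. By (4.3) and the symmetry of $K$, up to positive factors,
$$X_1=(E_1^b+\delta E_1^{1-b},\ E_2^b-\delta E_2^{1-b}),\qquad X_2=(E_1^b-\delta E_1^{1-b},\ E_2^b+\delta E_2^{1-b}).$$
All entries are positive by (4.3), so $E_i^b>0$.

The key point is that $E_i^{1-b}>0$ as well. The numbers $(K\Phi^{1-b})_1(j)$ are the Fourier coefficients of $\Phi_{1-b}(-c)$, which is an increasing function of $x$ on $\mathcal C_1$. For an increasing function $p$, integration by parts and $|\sin j\vartheta|\le j\sin\vartheta$ give $|\hat p(j)|\le\hat p(1)$. Since $2\cos\pi(1-b)=-n<0$, we get
$$\Phi_1^{1-b}(2)\ge\Phi_1^{1-b}(1)=\lambda_1\Phi_{1-b}'(c_1)/\varrho_1>0.$$
Thus $E_1^{1-b}>0$, and similarly $E_2^{1-b}>0$.

We conclude that
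$$m_{1,2}=\frac{E_1^b-E_2^b\pm\delta(E_1^{1-b}+E_2^{1-b})}{E_1^b+E_2^b\pm\delta(E_1^{1-b}-E_2^{1-b})},\tag{4.9}$$
with positive denominators, and
$$m_1-m_2=\frac{4\delta\,(E_1^bE_2^{1-b}+E_2^bE_1^{1-b})}{(E_1^b+E_2^b)^2-\delta^2(E_1^{1-b}-E_2^{1-b})^2}>0.\tag{4.10}$$

### 4.4. Large fields and large curvature weights

**Lemma 2.** *Fix $a_0>0$. Uniformly in $a\ge a_0$, the point $(a,H)$ lies in $\mathcal R$ for large $H$ and in $\mathcal G$ for large $-H$. Moreover, $a$ is bounded on $\mathcal N$.*

*Proof.* There are at most $C^N$ configurations of size $N$, so $\max(ah_1,ah_2)$ is bounded below on $\partial\Omega\cap\{a\geq a_0\}$. From $nu_2a/(1-a\gamma_1^+)\le\varphi_1'(\gamma_1^+)\le g_1\gamma_1^+$ and its green analogue,
$$1-a\gamma_i^+\ge nu_{3-i}(ah_i)^2.\tag{4.11}$$
In particular, $ah_i$ is bounded above.

As $H\to\infty$, we thus have $ah_2\to0$, while $1-a\gamma_1^+$ stays bounded below. After rescaling $y$ by $h_2$, the green edge weight is $1$ and the green face weights are
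$$nh_2^k\int\Big(a+\frac x{1-ax}\Big)^kd\mu_1(x)\le nu_1(Cah_2)^k.$$
Hence $\gamma_2^+/h_2\to2\sqrt{u_2}$ and $\kappa_2^+/g_2\to1$, uniformly in $a$. Eventually the cuts are disjoint and $(a,H)\in\mathcal R$. The case $H\to-\infty$ is symmetric.

On $\mathcal N\cap\{a\geq a_0\}$, both $ah_i$ are therefore bounded below. Now (4.11) and $(1-a\gamma_1^+)(1-a\gamma_2^+)=\gamma_1^+\gamma_2^+\le a^{-2}$ bound $a$. ∎

## 5. Non-generic critical points

### 5.1. Characterization

On $\mathcal N$ we have $L=\infty$ and $c=\cos\theta$. Put $d_i=1+c_i$. Then $\gamma_i^+=\lambda_ik_i$ and $\gamma_i^-=\lambda_i(k_i-1/d_i)$, so $S_i>0$ means
$$k_i>\frac1{2d_i}.\tag{5.1}$$
For $k\in\mathbb Z$, let $U_k(c)=\sin((b+k)\theta)/\sin\theta$. We have the test pairs
$$\mathbf U_k=U_k\cdot\big(1,(-1)^{k+1}\big),\qquad\mathbf T_k=\tfrac12(\mathbf U_{k+1}-\mathbf U_{k-1})=\cos((b+k)\theta)\cdot\big(1,(-1)^k\big).$$
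They satisfy $2c\,\mathbf U_k=\mathbf U_{k+1}+\mathbf U_{k-1}$ and $\partial\mathbf T_k=(b+k)\mathbf U_k$. Write $D_k=\mathcal D[\mathbf U_k]$, an analytic function of $\mathsf p$, and $Q_{\mathbf U_k}=Q_k(c)\,dc$.

Since the $W_i$ are bounded, $Y_i/dc=O(c^{-2})$ at infinity. So the rational functions $Q_0,Q_{-1}$ are $o(c^{-2})$, and they have no poles from the ends $c=\pm1$. Their coefficients of $c^{-j-1}$ at infinity are $\mathcal D[c^j\mathbf U_0]$ and $\mathcal D[c^j\mathbf U_{-1}]$. This gives $D_{-2}=D_{-1}=D_0=D_1=0$.

Using $U_0(c)U_{-1}(-c)+U_{-1}(c)U_0(-c)=-\sin\pi b/\sin\theta$, we solve for $Y_i$:
$$\frac{Y_1}{dc}=-\frac{\sin\theta}{\sin\pi b}\big(U_{-1}(-c)Q_0+U_0(-c)Q_{-1}\big),\qquad\frac{Y_2}{dc}=\frac{\sin\theta}{\sin\pi b}\big(U_{-1}(c)Q_0-U_0(c)Q_{-1}\big).\tag{5.2}$$
The densities of $\mu_1$ and $\mu_2$ at $c=\mp\cosh t$ are therefore
$$\frac{\sinh((1-b)t)\,Q_0(c)\mp\sinh(bt)\,Q_{-1}(c)}{2\pi\sin\pi b}.\tag{5.3}$$
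A nonzero term $\frac14D_2c^{-3}$ in $Q_0$ would dominate and give the two densities opposite signs. This is the "extra relation" of [1]. Hence
$$D_k=0\qquad(-2\le k\le2).\tag{5.4}$$
Equivalently, $\mathcal D$ annihilates $\mathbf U_0,\ c\mathbf U_0,\ c^2\mathbf U_0,\ \mathbf T_0$ and $c\mathbf T_0$.

Put $A_{\rm den}=\mathcal D[c^2\mathbf U_{-1}]=\frac14D_{-3}$ and $A_{\rm dil}=\mathcal D[c^3\mathbf U_0]$. For both colors, the numerator of (5.3) is
$$A_{\rm den}\frac{\sinh bt}{|c|^3}+A_{\rm dil}\frac{\sinh(1-b)t}{|c|^4}+O(|c|^{b-4}).\tag{5.5}$$
So $A_{\rm den}\ge0$. We call the point *dense* if $A_{\rm den}>0$, and *dilute* otherwise. We show below that $A_{\rm dil}>0$ at dilute points. Since $\gamma_1^+-x\sim\lambda_1/|c|$, and similarly for $y$, (5.5) gives $\nu_1=\nu_2=1-b$ at dense points and $\nu_1=\nu_2=1+b$ at dilute points.

When $a=1$, we have $c_2=-c_1$, and $Q_0,Q_{-1}$ have a single pole, of order at most three. Hence $Q_0=0$, $Q_{-1}=A_{\rm den}(c-c_1)^{-3}$, and
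$$u_i=\frac{A_{\rm den}}{2\pi\sin\pi b}\int_0^\infty\frac{\sinh bt\,\sinh t}{(\cosh t+c_i)^3}\,dt.$$
So $A_{\rm den}>0$, and $u_1/u_2$ is strictly decreasing in $c_1$. The $u_i$ thus determine $c_1$ and $A_{\rm den}$, then the $Y_i$, then $\mathsf p$. So **$\mathcal N$ has at most one point with $a=1$, and any such point is dense.**

### 5.2. Solving the five conditions

The solution involves the function $\tau(c)=\sin\theta\cot b\theta$, for which $U_{\pm1}=(c\pm\tau)U_0$. For $c>-1$ we have $\tau>0$ and $\tau-c=\sin((1-b)\theta)/\sin b\theta>0$.

In the upper half-plane, $\tau$ has no zero and $\arg\tau$ is bounded. The boundary value of $\arg\tau$ is $0$ on $(-1,\infty)$, and $\frac\pi2+\arctan\frac{\sinh2bt}{\sin2\pi b}$ at $c=-\cosh t$. So $\tau$ preserves the upper half-plane. By its Nevanlinna representation, $\tau'$ and $-\tau''$ are positive and decreasing on $(-1,\infty)$. Moreover, with $d=1+c$,
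$$\mathcal E(d):=\frac{d\cdot\tau'}{\tau}=\frac1\pi\int_0^\infty\frac{\arg\tau(-1-sd+i0)}{(1+s)^2}\,\mathrm ds$$
is increasing, with values in $(\frac12,1)$. The inequality $\mathcal E'\geq0$ gives
$$0<-\tau''\le(1-\mathcal E)\,\tau'/d.\tag{5.6}$$

An index $i$ on $\tau,\tau',\tau''$ means evaluation at $c_i$. Set
$$\Theta=\tau_1+\tau_2,\quad p_i=\Theta-\sigma\tau_i',\quad\varepsilon_i=-\tfrac12\tau_i'',\quad\alpha_i=G_iU_0(c_i),\quad\omega_i=-\frac{U_0'(c_i)}{U_0(c_i)}.$$
Then $\alpha_i$, $\varepsilon_i$ and $\Theta-\sigma$ are positive. So is $p_i$: this is clear for $\sigma\le0$, and is proved in Section 5.4 for $\sigma>0$.

Write $z=c-c_i$ in the $i$-th component of a pair. By (5.4), $\mathcal D$ annihilates
$$(c-c_1)(c+c_2)\mathbf U_0=U_0\,z(z+\sigma)\,(1,-1)$$
and
$$(c-c_1)(\mathbf T_0+\tau_2\mathbf U_0)=U_0\,\big(z(\tau+\tau_2),\,-(z+\sigma)(\tau-\tau_2)\big).$$
By (3.9), this gives
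$$\alpha_1\big(1+\sigma(k_1-\omega_1)\big)=\alpha_2\big(1+\sigma(k_2-\omega_2)\big)=:\alpha_0,\qquad p_2(k_1-\omega_1)=\tau_2'-\tau_1'-\sigma\varepsilon_2\frac{\alpha_2}{\alpha_1}.\tag{5.7}$$
The same holds with the colors exchanged. It follows that
$$\alpha_0p_2=\alpha_1p_1-\sigma^2\alpha_2\varepsilon_2,\qquad\frac{\alpha_1}{\alpha_2}=\frac{p_2^2+\sigma^2p_1\varepsilon_2}{p_1^2+\sigma^2p_2\varepsilon_1}.\tag{5.8}$$

Next evaluate $\mathcal D$ on $(c-c_1)^2(c+c_2)\mathbf U_0$ and $(c-c_1)(c+c_2)\mathbf T_0$, and use $\mathbf U_{-1}=c\mathbf U_0-\mathbf T_0$. With $\Sigma=\alpha_0+\alpha_1+\alpha_2$, we find
$$A_{\rm dil}=-\sigma\Sigma,\qquad A_{\rm den}=(\Theta-\sigma)\Sigma-\alpha_1p_1-\alpha_2p_2.\tag{5.9}$$
Since $A_{\rm den}\ge0$, we have $\Sigma>0$. At a dilute point, (5.5) forces $A_{\rm dil}\ge0$, and $\sigma=0$ was excluded above. So **dilute points have $a>1$ and $A_{\rm dil}>0$.**

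### 5.3. Dependence on the curvature weight

**Lemma 3.** *At the data of a point of $\mathcal N$, the functions $D_{-2},\dots,D_2,a$ are local coordinates on $\mathbb R^6$. So (5.4) defines an analytic curve $\Gamma$ parametrized by $a$. At a dilute point, $dA_{\rm den}/da<0$ along $\Gamma$.*

*Proof.* Let $\dot{\mathsf p}$ be a tangent vector with $\dot D_k=0$ for $|k|\le2$. If $\sigma=0$, assume also $\dot\sigma=0$, which by (3.6) is equivalent to $\dot a=0$. Choose an affine function $\xi$, of slope $s$, with $\xi(c_1)=\dot c_1$ and $\xi(-c_2)=-\dot c_2$. When $\sigma=0$, the slope is arbitrary. Put
$$\eta_i=\dot G_i/G_i-2s,\qquad\tilde\eta_i=\dot k_i+sk_i,\qquad\text{so that}\quad\dot a_i=-\sigma\tilde\eta_i.$$
For a pair with $f_i'=U_0\phi_i$, differentiating (3.9) gives
$$\mathcal D[\xi\partial\mathbf f]-\dot{\mathcal D}[\mathbf f]=\sum_i\alpha_i\Big(\tfrac12\eta_i\phi_i'+\big(\eta_i(k_i-\tfrac12\omega_i)+\tilde\eta_i\big)\phi_i\Big)(c_i).\tag{5.10}$$

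The left side vanishes for $\mathbf f=\mathbf T_0,\mathbf T_{\pm1}$. So the right side vanishes for $(\phi_1,\phi_2)=(1,1),(c,-c),(\tau,-\tau)$. These are three independent conditions on four coefficients. The right side must therefore equal
$$\Delta\cdot\Big(p_2\phi_1'(c_1)+p_1\phi_2'(c_2)+(\tau_2'-\tau_1')\big(\phi_1(c_1)-\phi_2(c_2)\big)\Big)\tag{5.11}$$
for some real $\Delta$. Comparing coefficients and using (5.7), we get $\alpha_i\eta_i=2\Delta p_{3-i}$ and $\tilde\eta_i=-\Delta J_i$, where
$$\alpha_1J_1=p_2k_1-\sigma\varepsilon_2\frac{\alpha_2}{\alpha_1},\qquad\alpha_2J_2=p_1k_2-\sigma\varepsilon_1\frac{\alpha_1}{\alpha_2}.$$
Hence
$$2a\dot a=\sigma\Delta J,\qquad J=a_2J_1+a_1J_2.\tag{5.12}$$
We have $J>0$. This is clear for $\sigma\le0$, and is proved in Section 5.4 for $\sigma>0$.

Suppose $\dot a=0$. If $\sigma\ne0$, then $\Delta=0$ by (5.12). If $\sigma=0$, choose $s$ so that $\eta_1=0$, and again $\Delta=0$. In both cases, (5.10) gives $\mathcal D[\xi\partial\mathbf f]=0$ for $\mathbf f=\mathbf U_0\mp\mathbf U_{-1}$.

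With the upper sign, $f_1$ diverges like $(c+1)^{-1/2}$ and $f_2$ is bounded. Apart from the poles counted by $\mathcal D$, the only possible pole of $Q_{\xi\partial\mathbf f}$ is then at $c=-1$, with residue a nonzero multiple of $\xi(-1)\kappa_1^-$. So $\xi(-1)=0$. The lower sign gives $\xi(1)=0$. Thus $\xi=0$ and $\dot{\mathsf p}=0$, which proves the first assertion.

At a dilute point, take $\mathbf f=\mathbf T_{-2}$. Then $\mathcal D[\xi\partial\mathbf f]=0$, $\dot{\mathcal D}[\mathbf f]=-2\dot A_{\rm den}$, and $\phi_1=\phi_2=(b-2)\big(2c(c-\tau)-1\big)$. By (5.11), and then (5.8) and (5.9),
$$\dot A_{\rm den}=(2-b)\Delta\big((\Theta-\sigma)(p_1+p_2)-p_1p_2\big)=(2-b)\Delta\,\frac{\alpha_2(p_2^2+\sigma^2p_1\varepsilon_2)}{\Sigma}.$$
This has the sign of $\Delta$. Since $\sigma<0$, $\dot a$ has the opposite sign. ∎

### 5.4. The inequalities for $a<1$

Let $\sigma>0$, and assume by symmetry that $d_1\le d_2$. By (5.1) and $a_1>0$, we have $\sigma<2d_1$. Write $\ell=\log(d_2/d_1)$ and $\mathcal E=\mathcal E(d_1)$. Since $\tau_2\ge\tau_1(1+\mathcal E\ell)$,
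$$p_2\ge p_1>d_1\tau_1'\Big(\frac{2(1-\mathcal E)}{\mathcal E}+\ell\Big)>0.$$
Put $t=2d_1(1-\mathcal E)\tau_1'/p_1$, $\rho=p_2/p_1$ and $s=\sqrt{\ell/2}$. The last display and (5.6) give
$$\frac1t>\frac1{\mathcal E}+\frac{s^2}{1-\mathcal E}\ge(1+s)^2,\qquad\sigma\varepsilon_i\le\frac{tp_1}{2d_i},\qquad1\le\rho\le1+t\ell.$$
We deduce that
$$t<1,\qquad2t\le1+e^{-\ell},\qquad t\rho^3\le1.\tag{5.13}$$
The second inequality is clear for $s\ge\frac12$. For $s\le\frac12$, it follows from $(1+s)^{-2}\le1-s^2$. For the third, set $v=s/(1+s)$, so that $t\rho^3\le(1-v)^2(1+2v^2)^3$. This polynomial equals $1$ at $0$ and $0$ at $1$, and its only local maximum in between is $27/32$, at $v=\frac12$.

By (5.8), $w=\alpha_1/\alpha_2$ lies between $\varepsilon_2/(\rho\varepsilon_1)\le1$ and $\rho^2\geq 1$. Together with (5.1), this gives
$$\alpha_1J_1>\frac{p_2(1-t)}{2d_1}>0.$$
If $k_2\ge k_1$, then also $\alpha_2J_2>p_1(1-t\rho^2)/(2d_1)\ge0$, so $J>0$.

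If $k_2<k_1$, then $a_2>a_1$, and it suffices to prove $J_1+J_2>0$. By (5.1),
$$\frac{2d_1\alpha_1}{p_1}(J_1+J_2)>\rho-\frac{2d_1\sigma\varepsilon_2}{p_1w}+we^{-\ell}-tw^2.$$

- If $w\ge1$, the right side is at least $\rho-te^{-\ell}+e^{-\ell}-t\rho^4$.
- If $w<1$, it is at least $\rho(1-t)+w(e^{-\ell}-t)\ge\min(1-t,\ 1+e^{-\ell}-2t)$.

Both bounds are nonnegative by (5.13). Hence $J>0$ in all cases.

### 5.5. From the five conditions back to maps

**Lemma 4.** *Near any of its points, $\mathcal N$ corresponds exactly to the part of $\Gamma$ where $A_{\rm den}\ge0$.*

*Proof.* One inclusion follows from Section 5.1 and the continuity of the data. Conversely, take a nearby $\mathsf p\in\Gamma$ with $A_{\rm den}\ge0$, and define the weights by (3.6). For $\mathbf f=\mathbf U_0,\mathbf U_{-1}$, let $Q_{\mathbf f}$ be the sum of the polar parts of $f_1(c)\,d\mathcal V_1$ at $c_1$ and of $f_2(-c)\,d\mathcal V_2$ at $-c_2$. Define $Y_i$ by (5.2).

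These differentials have the jumps described in Section 3.4. The differences $Y_i-d\mathcal V_i$ are locally bounded, and $Y_i/dc=O(|c|^{b-3})$ at infinity by (5.4). Solving (3.7) and its green analogue gives functions $\mathcal W_i\sim u_i/c$, holomorphic off $\mathcal C_i$ and continuous up to it. They are the Stieltjes transforms of signed measures $\mu_i$ with densities (5.3).

All moments of $\mu_1$ in $x$ are positive if $\mathsf p$ is close enough to the initial point, and likewise for $\mu_2$. Indeed, (5.5) holds locally uniformly in $\mathsf p$, and at the initial point either $A_{\rm den}>0$ or $A_{\rm dil}>0$. So the density is positive on an interval of fixed length ending at $\gamma_1^+>|\gamma_1^-|$. As it is also continuous in $\mathsf p$, all moments beyond a fixed order are positive. The finitely many others are positive by continuity.

Thus $\varphi_i=-n\int\log P\,d\mu_{3-i}$ has positive coefficients in degrees $k\geq1$, and $\varphi_i'$ is bounded up to $\gamma_i^+$. The relation $W_i(x+i0)+W_i(x-i0)=V_i'(x)$ gives (3.2) and the two equations in (3.1). Finally, $W_i-W_i(\gamma_i^+)=O(|\zeta_i-1|^{2-2b})=o(|\zeta_i-1|)$. Monotone convergence in (3.2) then gives $\kappa_i^+=0$.

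The moments therefore solve (3.3). By Lemma 1 they are the true generating functions, and their cuts touch. ∎

## 6. Proof of the theorem

### 6.1. The transition line

Let $(a,H_0)\in\mathcal B$. By (4.5) and (4.10), for $H$ slightly above $H_0$, every subgradient of $f(a,\cdot)$ at $H$ is at least $m_1(H_0)>m_2(H)$. Hence $\kappa_2^+>0$ at $H$. Arguing symmetrically below $H_0$, we obtain the *crossing rule*:

> At fixed $a$, a point of $\mathcal B$ has $\mathcal G$ immediately below it and $\mathcal R$ immediately above it. At this point, $m_+=m_1>m_2=m_-$.

The sets $\mathcal R,\mathcal G$ are open and disjoint, so by Lemma 2 every line of constant $a$ meets $\mathcal B\cup\mathcal N$. By Sections 4.2 and 5.1, the line $a=1$ contains exactly one point of $\mathcal N$.

By Lemmas 3 and 4, $\mathcal N$ is locally a graph over $a$. The graph extends to both sides of a dense point, and only to the left of a dilute point. Also, $\mathcal N$ is closed and obeys the bounds of Lemma 2. So each of its points continues to the left down to $a\to0$, and to the right up to a dilute point, where $a>1$. Each such arc crosses $a=1$, so there is only one. Hence $\mathcal N$ is a graph over an interval $(0,a_c]$ with $1<a_c<\infty$, and only its endpoint is dilute.

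We next examine how $\mathcal B$ can approach $\mathcal N$. In this limit $q\asymp1/L\to0$. Locally uniformly on $\mathbb C\setminus(-\infty,-1]$, we have $\theta^2=(\arccos c)^2+O(q^2)$, and (4.6) gives
$$\mathbf\Phi_b=\mathbf T_0+O(q^{2-2b}),\qquad\mathbf\Phi_{1-b}=\mathbf T_{-1}-q^{2b}\mathbf T_1+O(q^2).$$
So (4.8) says that, for $j=0,1,2$, $\mathcal D$ is $O(q^{2-2b})$ on $c^j\mathbf U_0$ and on $c^j\big(\mathbf U_{-1}+\frac{1+b}{1-b}q^{2b}\mathbf U_1\big)$. Solving these six relations,
$$D_k=O(q^{2-2b})\quad(|k|\le2),\qquad D_{-3}=-\frac{1+b}{1-b}\,D_3\,q^{2b}+O(q^{2-2b}).\tag{6.1}$$
Thus $\mathcal B$ can accumulate on $\mathcal N$ only at the dilute point.

Let $I$ be the projection of $\mathcal B$ on the $a$-axis. It is open, by the crossing rule and because $\mathcal N$ is closed. By (6.1) and Lemma 2, $I\cap(0,a_c)$ is closed in $(0,a_c)$. Since $1\notin I$, the set $I$ misses $(0,a_c)$, and being open it misses $a_c$ too.

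For $a>a_c$, the line of constant $a$ meets $\mathcal B$ but not $\mathcal N$. By the crossing rule it meets $\mathcal B$ only once. Therefore $\mathcal B\cup\mathcal N$ is the graph of a function $H_c$. This graph is closed and locally bounded, so $H_c$ is continuous. The boundary exponents follow from Sections 3.1 and 5.1.

Finally, as one approaches $\mathcal N$, $\delta\to0$ and the $E_i^\beta$ converge. Their limits are positive. Indeed, for $\Phi=\cos\beta\theta$, (5.1) gives $2d_i(k_i\Phi'+\frac12\Phi'')>\big((1+c)\Phi'\big)'$ at $c_i$, and $(1+c)\Phi'=\beta\sin\beta\theta\cot\frac\theta2$ is increasing on $c>-1$. By (4.9), $m_1$ and $m_2$ have a common limit. So $\partial_Hf$ is continuous across $\mathcal N$.

This proves items 1 and 2, and item 3 apart from the limit law.

### 6.2. The magnetization exponent

As $a\downarrow a_c$, the data on $\mathcal B$ tend to those of the dilute point, where $D_3=8A_{\rm dil}>0$. In the coordinates of Lemma 3,
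$$D_{-3}=-\big(C+o(1)\big)(a-a_c)+O\Big(\max_{|k|\le2}|D_k|\Big),\qquad C>0.$$
Since $2b<2-2b$, comparison with (6.1) gives $a-a_c\sim C'q^{2b}$ with $C'>0$. By (4.10), $m_+-m_-\sim C''\delta\sim C''q^{1-2b}$ with $C''>0$. This proves item 4.

### 6.3. Coexistence in large maps

Fix a point of $\mathcal B$. By Section 4.1,
$$\nabla_j\mathcal Z=-g_jF_2^{(j)}+2g_j\sum_ig_i\big(\chi_i,(1-nK)^{-1}\chi_j\big).$$
The first term is stationary in $\gamma$. The second is a series in $S_i,\varrho_i$ with nonnegative coefficients, and its derivative $w_{ij}$ with respect to $\gamma_i^+$ is positive. By (4.4),
$$\nabla_k\nabla_j\mathcal Z=\sum_i\frac{w_{ij}X_{ik}}{\varrho_i\kappa_i^+}+\big(\text{an analytic function of }\gamma,g_1,g_2\big).\tag{6.2}$$
By (4.10), $X_1$ and $X_2$ are independent. So by (4.4), the limit of $\kappa_1^+/\kappa_2^+$ depends on the direction from which we approach our point. As (6.2) is symmetric in $j,k$, each $(w_{i1},w_{i2})$ must be a positive multiple of $X_i$ at this point.

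Now replace $g_i$ by $g_i/t$, with $t$ complex.

*Near $t=1$.* By the independence of $X_1,X_2$, the equations $\Lambda_i^\pm=0$ define a smooth complex surface, on which $\kappa_1^+,\kappa_2^+$ are local coordinates. On it, $-\sum_jX_{ij}\,d\log g_j=\varrho_i\kappa_i^+d\gamma_i^+$. Integrating, we get
$$(\kappa_i^+)^2=-B_i(X_{i1}+X_{i2})\log t+O\big(|\kappa_1^+|^3+|\kappa_2^+|^3\big).$$
The implicit function theorem, applied to the ratios $\kappa_i^+/\sqrt{-\log t}$, shows that the solution is analytic in $\sqrt{1-t}$.

*For $|t|=1$, $t\ne1$.* The series $S_i$, $\varrho_i^2$ and the coefficients of $\varphi_i$ are dominated by their values at $t=1$. The domination is strict for $S_i$, which contains the monomials $t$ and $t^2$. Also $\varrho_i\neq0$ by (3.1). So $1-nK$ remains invertible, and $|\kappa_i^\pm-g_i/t|<g_i$. Thus $\kappa_i^\pm\neq0$, and by (4.1) the solution is analytic at $t$.

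The transfer theorem [15, Theorem VI.3] therefore applies to (6.2). It gives constants $C_1,C_2>0$ such that
$$e^{-Nf}Z_N\,\mathbb E[N_jN_k]\sim N^{-1/2}\sum_iC_iX_{ij}X_{ik}.$$
So the first two moments of $M_N$ tend to those of a law with support $\{m_-,m_+\}$. In particular,
$$\mathbb E\big[(m_+-M_N)(M_N-m_-)\big]\to0.$$
By Chernoff's bound, every limit law of $M_N$ is carried by the subdifferential $[m_-,m_+]$ of $f(a,\cdot)$. It is thus carried by the two endpoints, and determined by its mean. This completes item 3.

### 6.4. The symmetric model

When $u_1=u_2$, exchanging the colors maps $H$ to $-H$ and $M_N$ to $-M_N$. Uniqueness of the transition gives $H_c=0$. The last assertion of the theorem follows from item 3 for $a>a_c$, and from item 2 and Chernoff's bound for $a\le a_c$. ∎

In this case the formulas simplify. The spontaneous magnetization is
$$m_+=\frac{\sinh bT}{\sinh(1-b)T}\,\frac{E_1^{1-b}}{E_1^b}.$$
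On $\mathcal N$, write $c_1=c_2=c$, $p=2(\tau-c\tau')$ and $e=-2c^2\tau''$. Equations (5.7)–(5.9) give
$$a=1+2c\,\frac{U_0'}{U_0}+\frac ep,\qquad\text{and}\qquad(\tau-c)(3p-e)=p^2\ \text{ at }a=a_c.$$
For $n=1$, these yield $\theta=3\pi/4$ and $a_c=4$, and the exponent in item 4 is $1/2$. Both values agree with the Ising results [9,10].

## 7. Conclusion

For $0<n<2$, the fully-packed twofold model has a single transition line, made of a dense part and a first-order part which meet at one dilute point. The threshold $a_c$ is the quantity called $a_{\max}[r]$ in [1], with $r=u_1/u_2$. It always exceeds $1$, so the Potts model without defects is never dilute. On the first-order line, a large map takes the magnetization of one of the two pure phases, and intermediate values have vanishing probability.

We have not treated $n\ge2$, where (3.5) no longer gives a contraction, nor models with unvisited faces, where the differentials $d\mathcal V_i$ have poles of higher order. Nor have we settled the general positivity conjecture of [1]. The continuation argument of Section 5.5 only needs positivity near points already known to count maps.
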